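# Clark unitaries on the bidisk as multiplication modulo $\alpha-\phi$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arora, Bickel, Liaw and Sola proved that, for a rational inner function $\phi$ on the bidisk and a generic $\alpha\in\mathbb T$, the compressed shifts have commuting unitary perturbations whose Taylor spectrum is the $\alpha$-level set of $\phi$. We give a short, self-contained proof that uses neither Clark measures nor a parametrization of the level set. The unitaries are multiplication by $z_1$ and $z_2$ modulo $(\alpha-\phi)H^2$. Surjectivity of the Clark embedding, an input to the earlier proof, becomes a corollary, and we obtain it for non-rational functions as well.

## 1. The theorem and earlier work

Let $\phi$ be a nonconstant inner function on $\mathbb D^2$, and put $H^2=H^2(\mathbb D^2)$ and $K=H^2\ominus\phi H^2$. The reproducing kernel of $K$ is
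$$k_w=(1-\overline{\phi(w)}\phi)\,s_w,\qquad s_w(z)=\frac1{(1-\bar w_1z_1)(1-\bar w_2z_2)}.$$
For $j=1,2$ we use the following notation.

- $S_j=P_KM_{z_j}|_K$ is the compressed shift.
- $E_j\subset H^2$ is the space of functions independent of $z_j$.
- $P_j$ is the orthogonal projection of $L^2(\mathbb T^2)$ onto $E_j$. On $H^2$ it sets $z_j=0$.
- $B_jf=(f-f|_{z_j=0})/z_j$ is the backward shift, defined for all holomorphic $f$ on $\mathbb D^2$.

Given $\alpha\in\mathbb T$, put
$$a_j=\phi|_{z_j=0},\qquad \vartheta_j=\frac{B_j\phi}{\alpha-a_j},\qquad 
\mathcal C_\alpha=\overline{\{\zeta\in\mathbb T^2:\phi^*(\zeta)=\alpha\}},$$
where $\phi^*$ is the nontangential limit. The value $\alpha$ is *generic* if $\mathcal C_\alpha$ contains no circle $\mathbb T\times\{\tau\}$ or $\{\tau\}\times\mathbb T$. We write $\sigma_T$ for the Taylor spectrum, whose definition is recalled in Step 4.

**Theorem 1** ([1, Theorem 5.4 and Corollary 4.6]). *Let $\phi$ be a nonconstant rational inner function on $\mathbb D^2$, and let $\alpha$ be generic. Then $\vartheta_1,\vartheta_2$ are bounded, the operators*
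$$U_j=S_j+P_KP_jM_{\overline{\vartheta_j}}\big|_K\qquad(j=1,2)\tag{1}$$
*are commuting unitaries on $K$, and $\sigma_T(U_1,U_2)=\mathcal C_\alpha$.*

In [1] the spectral assertion is stated for $\phi$ without a monomial factor. We do not need that restriction.

### The known proof

The proof in [1] extends Clark's one-variable theory [8]. It transfers the problem to $L^2(\sigma_\alpha)$, where $\sigma_\alpha$ is the Clark measure, and it uses:

1. Doubtsov's isometry $J_\alpha:K\to L^2(\sigma_\alpha)$ [9];
2. the explicit formula for $\sigma_\alpha$ of Anderson, Bergqvist, Bickel, Cima and Sola [2, Theorem 3.3], which rests on the analytic parametrization of level curves through the singularities of $\phi$ [4];
3. surjectivity of $J_\alpha$ for generic $\alpha$ [2, Theorem 4.2];
4. a computation of $J_\alpha^*M_{\zeta_j}J_\alpha$;
5. an analysis of the Koszul complex on $L^2(\sigma_\alpha)$, with a lower bound on the mass of small squares.

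Two simplifications are known. Hartz observed that general spectral theory can replace item 5 [1, Remark 5.2]. Calzi [6] derived a formula for $\sigma_\alpha$ from disintegration and the coarea formula, and extended item 3 to polydiscs. The shortest earlier route I know therefore still constructs $J_\alpha$, proves that it is onto, and determines the support of $\sigma_\alpha$.

### What is new

Section 2 proves Theorem 1 without any of items 1–5. The argument rests on the equation
$$z_jh+g=U_jh+\bar\alpha\phi g\qquad(h\in K,\ g\in E_j).$$
Taking norms gives unitarity. Reducing modulo $\alpha-\phi$ gives commutativity and one spectral inclusion. Evaluating at a point gives the other inclusion. Beyond elementary Hilbert space and function theory, we use only Hurwitz's theorem, the Schwarz–Pick lemma, and the fact that two coprime polynomials in two variables have finitely many common zeros.

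Section 3 is not needed for Theorem 1. It recovers items 1, 3 and 4, and removes the surjectivity hypothesis from the construction of the pair $(U_1,U_2)$ in [1] for general inner functions.

Several ingredients are known, although all are proved below. The decomposition (3) is standard and appears in the proof of [1, Corollary 4.5]. Step 2 is the familiar feedback construction for unitary colligations, in the spirit of the operator-valued Clark theory of Ball and Lubin [3]. Lemma 1(a) is contained in [5, Theorem 2.6]. Division by the polynomial $q(0,z_2)$ of Step 1 also underlies the surjectivity proofs in [2, 6]. Lemma 4 is standard; see, for example, [7].

## 2. Proof of Theorem 1

Replacing $(\phi,\alpha)$ by $(\bar\alpha\phi,1)$ does not change $K$, $\vartheta_j$ or the level set. So assume $\alpha=1$ and write $\mathcal C=\mathcal C_1$. Write
$$1-\phi=q/p,$$
where $p,q$ are coprime polynomials and $p$ has no zeros in $\mathbb D^2$. Since $|\phi|<1$ on $\mathbb D^2$, the polynomial $q$ has no zeros there either.

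### Step 1. The zeros of $q$

**Lemma 1.** (a) *Every zero of $q$ on $\mathbb T^2$ lies in $\mathcal C$.*

(b) *If $1$ is generic, then*
$$\frac1{1-a_1}\ \text{ and }\ \frac1{1-a_2}\ \text{ are bounded on }\mathbb D.\tag{H}$$

*Proof.* (a) Let $\lambda\in\mathbb T^2$ and $q(\lambda)=0$. The set of common zeros of $p$ and $q$ is finite and does not contain $0$, so only finitely many complex lines through $0$ meet it. Choose $\zeta^{(n)}\to\lambda$ in $\mathbb T^2$ so that the lines $\mathbb C\zeta^{(n)}$ miss this set.

The polynomial $t\mapsto q(t\lambda)$ vanishes at $1$ but not at $0$. By Hurwitz's theorem there are $t_n\to1$ with $q(t_n\zeta^{(n)})=0$ for large $n$. Then $p(t_n\zeta^{(n)})\ne0$, so $\phi$ is holomorphic near $t_n\zeta^{(n)}$ and equals $1$ at that point.

Since $\phi$ is inner, $|p-q|=|p|$ almost everywhere on $\mathbb T^2$, hence everywhere. Thus $t\mapsto\phi(t\zeta^{(n)})$ is a nonconstant finite Blaschke product, and it takes the value $1$ only on $\mathbb T$. So $|t_n|=1$ and $t_n\zeta^{(n)}\in\mathcal C$. Letting $n\to\infty$ gives $\lambda\in\mathcal C$.

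(b) Suppose $q(0,\tau)=0$ with $\tau\in\mathbb T$. The polynomials $q(\cdot,r\tau)$, $0<r<1$, have no zeros in $\mathbb D$, so Hurwitz's theorem gives $q(\cdot,\tau)\equiv0$. By (a), $\mathbb T\times\{\tau\}\subset\mathcal C$, contrary to genericity. Hence $q(0,\cdot)$ has no zeros in $\overline{\mathbb D}$, and $1/(1-a_1)=p(0,\cdot)/q(0,\cdot)$ is bounded. The case of $a_2$ is symmetric. ∎

### Step 2. The unitaries

**Lemma 2.** *Let $\phi$ be any nonconstant inner function satisfying* (H), *and let $M$ bound both functions in* (H). *Then $\vartheta_j$ is bounded, $U_j$ is unitary, and for each $h\in K$ there is $g\in E_j$ with*
$$U_jh-z_jh=(1-\phi)g,\qquad\|g\|\le M\|h\|.\tag{2}$$

*Proof.* Fix $j$ and drop it from the notation, so that $z$ means $z_j$. The function $B\phi=(\phi-a)/z$ is bounded, hence so is $\vartheta$.

Substituting each of $H^2=K\oplus\phi H^2$ and $H^2=E\oplus zH^2$ into the other gives
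$$L:=H^2\ominus z\phi H^2=zK\oplus E=K\oplus\phi E.\tag{3}$$
Let $A$ be multiplication by $a$ on $E$. Then $Ag=P(\phi g)$ and $A^*g=P(\bar\phi g)$. By (H), $I-A$ is invertible, hence so is $I-A^*$. Consider the equation
$$zh+g=f+\phi g,\qquad f,h\in K,\quad g\in E.\tag{4}$$

- Given $f$, the vector $f+\phi g-g\in L$ lies in $zK$ exactly when it is orthogonal to $E$. This means $(I-A)g=Pf$.
- Given $h$, the vector $zh+g-\phi g\in L$ lies in $K$ exactly when it is orthogonal to $\phi E$. This means $(I-A^*)g=P(\bar\phi zh)$.

So (4) has exactly one solution for each $f$, and exactly one for each $h$. It therefore defines a linear bijection $W:h\mapsto f$ of $K$. Both sides of (4) are orthogonal sums, so
$$\|h\|^2+\|g\|^2=\|f\|^2+\|g\|^2.$$
Thus $W$ is unitary. Since $g=Pf/(1-a)$, statement (2) holds with $W$ in place of $U$.

Applying $B$ to (4) gives $W^*f=h=Bf+(B\phi)g=Bf+\vartheta Pf$. Hence, for all $x,f\in K$,
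$$\langle Wx,f\rangle=\langle x,Bf+\vartheta Pf\rangle=\langle zx+P(\bar\vartheta x),f\rangle=\langle Ux,f\rangle.\tag{5}$$
So $W=U$. ∎

### Step 3. Computing modulo $1-\phi$

**Lemma 3.** *Under the hypotheses of Lemma 2, $U_1$ and $U_2$ commute. If also $1-\phi=q/p$ is rational, then $q(U_1,U_2)=0$.*

*Proof.* Let $N=(1-\phi)H^2$, with no closure taken. Then $K\cap N=\{0\}$. Indeed, if $f=(1-\phi)g\in K$, then $g=f+\phi g$ is an orthogonal sum, so $\|g\|^2=\|f\|^2+\|g\|^2$ and $f=0$.

The space $N$ is invariant under multiplication by $z_1$ and $z_2$, and (2) says that $U_jh\equiv z_jh \pmod N$. Therefore
$$U_1U_2h\equiv z_1z_2h\equiv U_2U_1h,$$
and, in the rational case,
$$q(U_1,U_2)h\equiv qh=(1-\phi)ph\equiv0.$$
Congruent elements of $K$ are equal, which proves both claims. ∎

### Step 4. The Taylor spectrum of commuting unitaries

For $\lambda\in\mathbb C^2$ put $T_j=U_j-\lambda_j$. By definition, $\lambda\notin\sigma_T(U_1,U_2)$ when the complex
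$$0\to K\xrightarrow{\ \delta_1\ }K\oplus K\xrightarrow{\ \delta_2\ }K\to0$$
is exact, where $\delta_1x=(T_1x,T_2x)$ and $\delta_2(x_1,x_2)=T_1x_2-T_2x_1$.

**Lemma 4.** *For commuting unitaries, $\lambda\in\sigma_T(U_1,U_2)$ if and only if there are unit vectors $x_n$ with $(U_j-\lambda_j)x_n\to0$ for $j=1,2$. In particular, $\sigma_T(U_1,U_2)$ is a closed subset of $\mathbb T^2$.*

*Proof.* We must show that the complex is exact if and only if $\delta_1$ is bounded below. If it is exact, then $\delta_1$ is injective with closed range $\ker\delta_2$, so it is bounded below.

Conversely, if $\delta_1$ is bounded below, then $\Delta=T_1^*T_1+T_2^*T_2$ is invertible. Since $U_j^*=U_j^{-1}$, the operators $X_j=\Delta^{-1}T_j^*$ commute with $T_1$ and $T_2$, and $T_1X_1+T_2X_2=I$. So every $y\in K$ equals $\delta_2(-X_2y,X_1y)$. If $T_1x_2=T_2x_1$, then $(x_1,x_2)=\delta_1(X_1x_1+X_2x_2)$. Thus the complex is exact. ∎

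### Step 5. The two inclusions

By Lemmas 1–3, the $\vartheta_j$ are bounded and $U_1,U_2$ are commuting unitaries. It remains to identify their spectrum.

**The inclusion $\sigma_T\subset\mathcal C$.** Let $\lambda\in\sigma_T(U_1,U_2)\subset\mathbb T^2$, and take $x_n$ as in Lemma 4. Then $(q(U_1,U_2)-q(\lambda))x_n\to0$. Lemma 3 gives $q(\lambda)=0$, and Lemma 1(a) gives $\lambda\in\mathcal C$.

**The inclusion $\mathcal C\subset\sigma_T$.** Since $\sigma_T$ is closed, it suffices to treat $\lambda\in\mathbb T^2$ with $\phi(r\lambda)\to1$ as $r\uparrow1$. Put $w=r\lambda$. Evaluating (2) at $w$ gives
$$\langle h,(U_j^*-\bar w_j)k_w\rangle=(1-\phi(w))\,g(w).$$
Because $g$ depends on only one variable, $|g(w)|\le M\|h\|(1-r^2)^{-1/2}$. Hence
$$\|(U_j^*-\bar w_j)k_w\|\le\frac{M\,|1-\phi(w)|}{\sqrt{1-r^2}}.$$
On the other hand, the Schwarz–Pick lemma for $t\mapsto\phi(t\lambda)$ gives
$$\|k_w\|^2=\frac{1-|\phi(w)|^2}{(1-r^2)^2}\ge\frac c{1-r^2},\qquad c=\frac{1-|\phi(0)|}{1+|\phi(0)|}>0.$$
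So the unit vectors $x_r=k_w/\|k_w\|$ satisfy, for $j=1,2$,
$$\|(U_j-\lambda_j)x_r\|=\|(U_j^*-\bar\lambda_j)x_r\|\le(1-r)+\frac M{\sqrt c}\,|1-\phi(r\lambda)|\longrightarrow0.$$
By Lemma 4, $\lambda\in\sigma_T(U_1,U_2)$. This completes the proof of Theorem 1. ∎

## 3. The Clark measure as a by-product

The Clark measure $\sigma_\alpha$ is the unique positive measure on $\mathbb T^2$ with Poisson integral $(1-|\phi|^2)/|\alpha-\phi|^2$. The Clark embedding is specified by $J_\alpha k_w=(1-\alpha\overline{\phi(w)})s_w$.

For general inner $\phi$, [1, Theorem 4.3] produces the pair (1) assuming that $\vartheta_1,\vartheta_2$ are bounded and that $J_\alpha$ is onto. The last assumption fails when $\phi$ depends on only one variable [1, Section 6.1]. In every other case it is redundant.

**Theorem 2.** *Let $\phi$ be an inner function that depends on both variables, let $\alpha\in\mathbb T$, and suppose $\vartheta_1,\vartheta_2$ are bounded. Then $U_1,U_2$ are commuting unitaries, $J_\alpha:K\to L^2(\sigma_\alpha)$ is unitary, and $J_\alpha U_j=M_{\zeta_j}J_\alpha$. In particular, these conclusions hold in the setting of Theorem 1.*

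*Proof.* Again take $\alpha=1$.

*Condition* (H) *holds.* In the setting of Theorem 1 this is Lemma 1(b). In general, the identity $1-\phi=(1-a_1)(1-z_1\vartheta_1)$ gives $|1-\phi|\le C|1-a_1|$, where $C=1+\|\vartheta_1\|_\infty$.

For almost every $\tau\in\mathbb T$, the slice $u_\tau=\phi(\cdot,\tau)$ is inner. It is also nonconstant for almost every $\tau$: the coefficient of some $z_1^n$, $n\ge1$, in $\phi$ is a nonzero $H^\infty$ function of $z_2$, and so is nonzero almost everywhere on $\mathbb T$. A nonconstant inner function is not invertible in $H^\infty$. Therefore
$$1\le\|1-u_\tau\|_\infty\le C\,|1-a_1(\tau)|\qquad\text{for almost every }\tau.$$
Since $\operatorname{Re}(1-a_1)\ge0$, for each $\varepsilon>0$ the $H^\infty$ function $1/(1+\varepsilon-a_1)$ is bounded by $C$ on $\mathbb T$, and hence on $\mathbb D$. Letting $\varepsilon\to0$ and using symmetry gives (H). By Lemmas 2 and 3, $U_1$ and $U_2$ are commuting unitaries.

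*The spectral representation.* For $f\in K$ put $\Gamma f=f/(1-\phi)$. Dividing (2) by $1-\phi$, with $h=U_j^*f$, gives $\Gamma f=g+z_j\Gamma U_j^*f$. Hence $\Gamma U_j^*=B_j\Gamma$.

Put $e=k_0/(1-\overline{\phi(0)})$, so that $(\Gamma f)(0)=\langle f,e\rangle$. The coefficient of $z_1^mz_2^n$ in $\Gamma f$ is then $\langle f,U_1^mU_2^ne\rangle$. Summing the Taylor series at $w$ gives
$$k_w=(1-\overline{\phi(w)})\,s_w(U_1,U_2)\,e.\tag{6}$$
So $e$ is cyclic. By the spectral theorem there are a positive measure $\mu$ on $\mathbb T^2$ and a unitary $J:K\to L^2(\mu)$ with $Je=1$ and $JU_j=M_{\zeta_j}J$. By (6), $Jk_w=(1-\overline{\phi(w)})s_w$. Taking norms gives
$$\int_{\mathbb T^2}\prod_{j=1}^2\frac{1-|w_j|^2}{|\zeta_j-w_j|^2}\,d\mu(\zeta)=\frac{1-|\phi(w)|^2}{|1-\phi(w)|^2}.$$
Thus $\mu=\sigma_1$ and $J=J_1$. ∎

**Remark.** In [1], Theorem 4.3 is stated one coordinate at a time, with $J=J_1$ assumed unitary and only one $\vartheta_j$ assumed bounded. For completeness, here is their argument in our notation. Expanding $\Gamma f(w)=\langle Jf,s_w\rangle$ in powers of $w$ gives $\Gamma J^*M_{\bar\zeta_j}J=B_j\Gamma$. Hence
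$$J^*M_{\bar\zeta_j}Jf=(1-\phi)B_j\Gamma f=B_jf+\vartheta_jP_jf,$$
and the computation (5) gives $J^*M_{\zeta_j}J=U_j$.
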